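\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\wt}{\widetilde}
\newcommand{\Rho}{\mathsf{P}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\pa}{\partial}

\title{Shear-Free Congruences and the Projective-to-Conformal\\ Fefferman-Type Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
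\maketitle

\begin{abstract}
The conformal structures induced by $n$-dimensional projective structures have been characterised by a pure twistor spinor, a compatible light-like conformal Killing field and a condition on the Weyl curvature. We show that for $n\geq3$ neither the spinor nor the conformal Killing field needs to be assumed: a suitably twisting shear-free congruence and two algebraic conditions on the Weyl tensor are necessary and sufficient. For $n=2$ the spinor can still be omitted, but the conformal Killing field cannot. We further characterise the Fefferman spaces of arbitrary Lagrangean contact structures. In particular, the original conditions, with the one on the curvature removed, single out the half-integrable structures.
\end{abstract}

\section{Introduction}

A \emph{projective structure} records the unparametrised geodesics of an affine connection, and a \emph{conformal structure} records a metric up to scale. The \emph{Riemann extension} of Patterson and Walker \cite{PW} links the two. It turns a torsion-free connection on an $n$-manifold $M$ into a metric of signature $(n,n)$ on $T^*M$. For volume-preserving connections, the conformal class of this metric depends only on the projective structure once the cotangent bundle is suitably weighted \cite{DT,H2}. Hammerl, Sagerschnig, \v Silhan, Taghavi-Chabert and \v Z\'adn\'ik \cite{H1} realised this correspondence as a \emph{Fefferman-type construction}, which factors through a Lagrangean contact structure on the projectivised cotangent bundle.

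Their main result, \cite[Theorem~4.14]{H1}, says that a split-signature conformal spin structure is locally induced by a projective structure if and only if the following hold:
\begin{enumerate}\itemsep=0pt
\item[(a)] there is a nowhere-vanishing light-like conformal Killing field $k$ whose adjoint tractor $\bK$ satisfies $\bK^2=\id$;
\item[(b)] there is a pure twistor spinor $\chi$ with $k\in\ker\chi$ whose tractor spinor $\mathbf s_F$ is pure;
\item[(c)] $\bK=-\id$ on $\ker\mathbf s_F$;
\item[(d)] $W_{abcd}v^aw^c=0$ for all $v,w\in\ker\chi$.
\end{enumerate}
A version without tractors is \cite[Theorem~1]{H2}. The structures that remain when $k$ is dropped, but $\chi$ and (d) are kept, were identified in \cite{H3}. All these results take a twistor spinor as given.

In this paper the spinor and, for $n\geq3$, the conformal Killing field appear among the conclusions. The contributions are the following:
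\begin{itemize}\itemsep=0pt
\item A characterisation of the structures induced by projective structures in terms of a shear-free congruence and the Weyl tensor alone (Theorem~\ref{thm-main}). In its conformal Killing version the field is allowed to have zeros.
\item A characterisation of the Fefferman spaces of all Lagrangean contact structures by the vanishing of an explicit $2$-form (Theorem~\ref{thm-LC}). Conditions (a)--(c) alone turn out to characterise the half-integrable ones (Theorem~\ref{thm-half}).
\item Examples showing that the restriction $n\geq3$ is sharp, and that for $n\geq3$ the conformal structure without the congruence does not determine the projective structure (Section~\ref{sec-sharp}).
\end{itemize}

Let us describe the first result. A shear-free light-like vector field $k$ has a twist $J$, which is a skew endomorphism of $k^\perp/k$. Suppose that $\lambda=\frac1{2n-2}\tr J^2$ is positive, and let $V\subseteq k^\perp$ be the preimage of the $\sqrt\lambda$-eigenspace of $J$. Nothing is assumed about the rank or the integrability of $V$. For $n\geq3$, a conformal structure is locally induced by a projective structure if and only if it locally admits such a $k$ with
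\[
W(v,\cdot,v,\cdot)=0\quad\text{for all }v\in V,\qquad\qquad \tr\big(W(\cdot,\cdot)|_V\big)=0 .
\]
The first condition alone characterises the conformal classes of Riemann extensions of arbitrary torsion-free connections. Conditions (a)--(d) imply all these hypotheses, with $V=\ker\chi$.

The model for such a statement is Sparling's criterion for the Fefferman spaces of CR manifolds \cite{Gr,CG}. Twisting shear-free congruences in higher-dimensional Lorentzian geometry were studied by Taghavi-Chabert \cite{T1}, and the relation between $J^2$ and the Weyl tensor in Lemma~\ref{lem-twist} is taken from there. For $n=2$, the conformal Killing version of Theorem~\ref{thm-main} is closely related to the classification of half-flat structures with a light-like conformal Killing field by Dunajski and West \cite{DW}. Gauged Fefferman metrics, and conformal Killing fields with $\bK^2=-\id$, are due to Leitner \cite{Le1,Le2}. A one-parameter family of Fefferman spaces over almost CR manifolds is characterised in \cite{T2}. Theorem~\ref{thm-LC} is the split-signature counterpart of that result; we prove it by a tractor argument that also identifies the metric defined by the normal Cartan connection. Explicit Fefferman metrics of integrable Lagrangean contact structures are given in \cite{MFMZ}. Half-integrability has no analogue in CR geometry.

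\section{Conformal structures and Fefferman spaces}

We follow the conventions of \cite{H1}, and refer to \cite{CS} for parabolic geometries.

\subsection{Notations and conventions}

Throughout, $(\wt M,\bc)$ is a smooth conformal manifold of dimension $2n\geq4$, and $m=n-1$. Neither a signature nor a spin structure is prescribed. All results are local, and neighbourhoods are shrunk without comment. We omit the tildes on tensors on $\wt M$. For $g\in\bc$ with Levi-Civita connection $D$ we put $[D_a,D_b]u^c=R_{ab}{}^c{}_du^d$, so that
\begin{equation}\label{RW}
R_{abcd}=W_{abcd}+g_{ac}\Rho_{bd}-g_{bc}\Rho_{ad}-g_{ad}\Rho_{bc}+g_{bd}\Rho_{ac}.
\end{equation}
We write $W(U,U')$ for the endomorphism $W_{ab}{}^c{}_dU^aU'^b$. For $1$-forms, $\alpha\beta=\frac12(\alpha\otimes\beta+\beta\otimes\alpha)$ and $\alpha\wedge\beta=\alpha\otimes\beta-\beta\otimes\alpha$. Repeated indices are summed.

\subsection{Tractor formulas}

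The facts in this subsection are standard, see \cite[Section~2.5]{H1}. In a scale $g$, standard tractors are triples $(\nu,\omega_a,\sigma)$. The tractor metric $h$ is the quadratic form $2\nu\sigma+\omega^a\omega_a$, and the normal connection is
\begin{equation}\label{trconn}
\nabla_c(\nu,\omega_a,\sigma)=\big(D_c\nu-\Rho_c{}^b\omega_b,\ D_c\omega_a+\sigma\Rho_{ca}+\nu g_{ca},\ D_c\sigma-\omega_c\big).
\end{equation}
Passing to $e^{2u}g$ changes the first slot of $(\nu,\omega,0)$ to $\nu-\omega^aD_au$, the slots being regarded as densities. With $\bX=(1,0,0)$, the map $U\mapsto\nabla_U\bX$ identifies $T\wt M$ with $\bX^\perp/\bX$. The curvature $\Omega$ of $\nabla$ annihilates $\bX$ and induces $W$ on $\bX^\perp/\bX$.

For a conformal Killing field $k$ write $D_ak_b=\mu_{ab}-\varphi g_{ab}$ with $\mu$ skew, and $\rho_a=\Rho_{ab}k^b-D_a\varphi$. Its adjoint tractor is the skew endomorphism
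\begin{equation}\label{Kact}
\bK(\nu,\omega_a,\sigma)=\big(\rho^r\omega_r-\varphi\nu,\ \mu_a{}^r\omega_r-\sigma\rho_a-\nu k_a,\ k^r\omega_r+\varphi\sigma\big),
\end{equation}
and it satisfies
\begin{equation}\label{Phi}
\nabla\bK=\Phi,\qquad\text{where }\Phi:=i_k\Omega .
\end{equation}
If $k$ is light-like, then $\mu_{ab}k^b=\varphi k_a$. Hence $\bK^2\bX=\lambda\bX$ for the conformally invariant function
\begin{equation}\label{lambda}
\lambda=\varphi^2-\rho_ak^a .
\end{equation}
When $\bK^2=\lambda\id$ with $\lambda>0$, we denote the eigenbundles for $\sqrt\lambda$ and $-\sqrt\lambda$ by $\cE$ and $\cF$. They are maximally isotropic and dual to each other.

\subsection{The Fefferman-type construction}\label{sec-feff}

A \emph{Lagrangean contact structure} on a $(2n-1)$-manifold $M'$ is a splitting $e'\oplus f'$ of a contact distribution into Legendrian subbundles. We call it \emph{half-integrable} if $f'$ is integrable. It is encoded by a regular normal parabolic geometry of type $(\mathrm{SL}(n+1),P')$, where $P'$ is block upper triangular with blocks of sizes $1,m,1$. A local gauge is a matrix of $1$-forms $\omega=(\omega^i_j)$ on $M'$, with $i,j\in\{0,1,\dots,m,\infty\}$. Greek indices run from $1$ to $m$. The forms
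\[
\theta=\omega^\infty_0,\qquad\theta^\alpha=\omega^\alpha_0,\qquad\pi_\alpha=\omega^\infty_\alpha
\]
are a coframe, with dual frame $T,X_\alpha,Y^\alpha$. The $X_\alpha$ span $e'$, the $Y^\alpha$ span $f'$, and regularity means $d\theta\equiv\theta^\alpha\wedge\pi_\alpha$ modulo $\theta$.

In the Fefferman-type construction \cite[Sections~3.2 and~3.5]{H1}, $\mathrm{SL}(n+1)$ acts on $\rr^{n+1}\oplus\rr^{n+1*}$, and $Q\subseteq P'$ is the stabiliser of the ray through $\tilde v=e_0+e^\infty$. The conformal structure on the quotient of the Cartan bundle by $Q$ is given by $h(\omega\tilde v,\omega\tilde v)=-2\omega^\infty_i\omega^i_0$. Parametrising the fibres of this quotient by $\exp\big({-t}\operatorname{diag}(1,-\frac2m\id,1)\big)$, we obtain the \emph{Fefferman metric}
\begin{equation}\label{gomega}
g_\omega=-2\pi_\alpha\theta^\alpha-2\theta\big(\omega^0_0+\omega^\infty_\infty-2\,dt\big)
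\end{equation}
on $M'\times\rr$. The vertical field $k=\pa_t$ is light-like and Killing, with $k^\flat=2\theta$.

For a $1$-form $\eta$ on $M'$ we call $g_\omega+2k^\flat\eta$ a \emph{gauged Fefferman metric}. A diffeomorphism over the identity of $M'$ that preserves $k$ has the form $t\mapsto t+u$, where $u$ is a function on $M'$, and it changes $\eta$ by $du$. So two gauged metrics of the same structure are locally conformal by such a map exactly when their forms $d\eta$ agree.

\subsection{Walker metrics}

On an open subset of $T^*\rr^n$, with $\pa_A=\pa/\pa x^A$ and $\pa^A=\pa/\pa p_A$, consider
\begin{equation}\label{walker}
g=2\,dx^Adp_A+\Theta_{AB}\,dx^Adx^B,\qquad k=2p_A\pa^A,\qquad p_C\pa^C\Theta_{AB}=\Theta_{AB},
\end{equation}
with $\Theta$ symmetric. The \emph{Euler field} $k$ is light-like and $\cL_kg=2g$. Put $\alpha=\frac12\pa^A\Theta_{AB}\,dx^B$. We call \eqref{walker} a \emph{reduced Walker metric} if $\alpha$ does not depend on $p$.

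The Riemann extension of a torsion-free connection is the case $\Theta_{AB}=-2\Gamma^C_{AB}(x)p_C$. It is reduced, and $d\alpha=0$ if and only if the connection is locally \emph{special}, that is, preserves a volume form. We say that $\bc$ is \emph{locally induced by a projective structure} if it locally contains the Riemann extension of a special connection. Off the zero section this is the notion of \cite{H1}, by \cite[Propositions~3.1 and~6.2]{H1}.

\begin{Lemma}\label{lem-walker}
Let $V$ be spanned by the $\pa^A$. The metric \eqref{walker} is reduced if and only if $\Rho(V,\cdot)=0$. In that case:
\begin{enumerate}\itemsep=0pt
\item[$(a)$] $\bK^2=\id$, and $\cF=\{(0,v,\sigma)\colon v\in V\}$ is parallel;
\item[$(b)$] $W(\pa^A,U,U',\pa^B)=\frac12\pa^A\pa^B\Theta_{CD}\,dx^C(U)\,dx^D(U')$;
\item[$(c)$] $W(U,U')$ preserves $V$, and $\tr(W|_V)=\tr(\Omega|_\cF)=-\frac12\tr(\bK\Omega)=d\alpha$.
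\end{enumerate}
\end{Lemma}

\begin{proof}
The Koszul formula gives $D_U\pa^B=\frac12dx^A(U)\,\pa^B\Theta_{AC}\,\pa^C$. So $V$ is parallel, $\alpha$ is the connection form of $\det V$, and $(b)$ holds with $R$ in place of $W$. Taking a trace, $\Ric(\pa^B,\cdot)=\pa^B\alpha$. A symmetric tensor annihilated by $V$ is trace-free, so $\Ric(V,\cdot)=0$ is equivalent to $\Rho(V,\cdot)=0$. This proves the first claim, and $(b)$ follows from \eqref{RW}.

The bundle in $(a)$ is parallel by \eqref{trconn}. We have $\varphi=-1$, $\rho=0$ and $D_vk=2v$ for $v\in V$, so $\bK=-\id$ on this bundle by \eqref{Kact}. A skew map that is $-\id$ on a maximally isotropic subspace is $\id$ on the quotient, and hence is an involution.

By \eqref{RW}, $(R-W)(U,U')$ sends $v\in V$ to $g(U',v)\Rho(U)-g(U,v)\Rho(U')\in V$, and this map is trace-free. Thus $\tr(W|_V)=d\alpha$. The other equalities hold because $\Omega$ is skew, preserves $\cF$ and takes values in $\bX^\perp$.
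\end{proof}

\section{Shear-free congruences and the Weyl curvature}

\subsection{The twist}

A nowhere-vanishing light-like vector field $k$ is \emph{shear-free} if $\cL_kg$ is proportional to $g$ on $k^\perp\times k^\perp$. Its integral curves are then geodesics, and
\[
g(Jw,w')=\tfrac12\,dk^\flat(w,w'),\qquad w,w'\in k^\perp,
\]
defines a skew endomorphism $J$ of $k^\perp/k$, the \emph{twist}. It does not depend on $g\in\bc$. Multiplying $k$ by a nowhere-vanishing function preserves the shear-free condition and multiplies $J$ by that function. We put $\lambda=\frac1{2m}\tr J^2$. If $\lambda>0$, let $V,V'\subseteq k^\perp$ be the preimages of the eigenspaces of $J$ for $\sqrt\lambda$ and $-\sqrt\lambda$. Both contain $k$ and are isotropic. For a reduced Walker metric, $V$ is the distribution of Lemma~\ref{lem-walker}. For a gauged Fefferman metric, $J^2=\id$, and $V'$ and $V$ are the preimages of $e'$ and $f'$.

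By rescaling $g$ we can arrange that $\cL_kg=2k^\flat\beta$ for a $1$-form $\beta$. Multiplying $k$ by $u>0$ adds $d\log u$ to $\beta$. We may therefore assume that
\begin{equation}\label{gauge}
D_ak_b=\mu_{ab}+S_{ab},\qquad\mu=\tfrac12dk^\flat,\qquad S=k^\flat\beta,\qquad\beta(k)=0 .
\end{equation}
Then $\cL_kk^\flat=0$, so $D_kk=0$, $\mu(k,\cdot)=0$, and $\lambda$ is constant along $k$. If $k$ is conformal Killing, we do not rescale it, and we use a \emph{Killing scale}, in which $\beta=0$. We write $\rho=\Rho(k,\cdot)$ and regard $\mu$ as the endomorphism $\omega_a\mapsto\mu_a{}^r\omega_r$, which induces $-J$ on $k^\perp/k$. Commuting derivatives and using the first Bianchi identity gives
\begin{equation}\label{Dmu}
D_a\mu_{bc}=k^dR_{dabc}+D_bS_{ac}-D_cS_{ab}.
\end{equation}

\begin{Lemma}\label{lem-twist}
Assume \eqref{gauge}.
\begin{enumerate}\itemsep=0pt
\item[$(a)$] We have $\lambda=-\rho(k)$, which agrees with \eqref{lambda} for conformal Killing fields. The identity
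\begin{equation}\label{sachs}
\mu_a{}^c\mu_{cb}=W_{dabc}k^dk^c+\lambda g_{ab}+k_a\rho_b+\rho_ak_b
\end{equation}
holds on $k^\perp\times k^\perp$, and holds without restriction if $\beta=0$. In particular, if $\lambda>0$ and $W(k,\cdot,k,\cdot)=0$, then $J^2=\lambda\id$, both $V$ and $V'$ have rank $n$, and $V+V'=k^\perp$.
\item[$(b)$] If $J^2=\id$, there is a unique light-like $\ell\in\ker\mu$ with $g(k,\ell)=1$, and $\mu^2=g-2k^\flat\ell^\flat$. With $H=\{k,\ell\}^\perp$,
\begin{equation}\label{mixed}
(D_U\mu)(X,Y)=0\qquad\text{for all $U$, $X\in H\cap V'$ and $Y\in H\cap V$.}
\end{equation}
\end{enumerate}
\end{Lemma}

\begin{proof}
$(a)$ Contract \eqref{Dmu} with $k^c$. Since $\mu$ and $S$ annihilate $k$, the left side becomes $-\mu_{bc}D_ak^c$, and every term involving $\beta$ has a factor $k_a$ or $k_b$. By \eqref{RW} we obtain \eqref{sachs} with $-\rho(k)$ in place of $\lambda$. The Weyl term is trace-free on $k^\perp/k$, so $\lambda=-\rho(k)$.

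$(b)$ The form $\mu$ annihilates $k$ and is non-degenerate on $k^\perp/k$. Its rank is even, so its kernel is a plane transverse to $k^\perp$. This gives $\ell$. The endomorphism $\mu$ preserves $H$ and is an involution there, whence the formula for $\mu^2$. Differentiating it shows that $(D_U\mu)\mu+\mu(D_U\mu)$ vanishes on $H\times H$. Now \eqref{mixed} follows from $\mu X=X$ and $\mu Y=-Y$.
\end{proof}

We will use the following conditions, in which $v\in V$ and $U\in T\wt M$ are arbitrary:
\begin{gather}
W(v,U,v,U)=0,\tag{W$_0$}\label{W0}\\
W(k,U,v,U)=0.\tag{H}\label{H}
\end{gather}
Since $k\in V$, \eqref{W0} implies \eqref{H} by polarisation, and \eqref{H} implies $W(k,\cdot,k,\cdot)=0$. Put
\[
N(U_1,U_2,U_3)=W(k,U_1,U_2,U_3).
\]
This tensor is skew in its last two slots, is trace-free and has vanishing cyclic sum.

\begin{Lemma}\label{lem-alg}
Let $\lambda>0$ and $W(k,\cdot,k,\cdot)=0$. Let $X_\alpha\in V'$ and $Y^\alpha\in V$ satisfy $g(X_\alpha,Y^\beta)=\pm\delta_\alpha^\beta$, with a fixed sign. Then for all $U$
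\begin{equation}\label{traces}
N(U,X_\alpha,Y^\alpha)=-2N(X_\alpha,Y^\alpha,U)=2N(Y^\alpha,X_\alpha,U).
\end{equation}
If \eqref{H} holds, these traces vanish, and $N(U,v,w)=N(v,w,U)=0$ for all $v,w\in V$.
\end{Lemma}

\begin{proof}
The tensor $N$ vanishes when $k$ is inserted in any slot. Trace-freeness therefore gives $N(X_\alpha,Y^\alpha,U)+N(Y^\alpha,X_\alpha,U)=0$, and the cyclic identity gives \eqref{traces}. Condition \eqref{H} says that $N(U,v,U')$ is skew in $U,U'$. Hence $N(X_\alpha,Y^\alpha,U)=N(U,X_\alpha,Y^\alpha)$, and the traces vanish. For the same reason, the three terms in the cyclic sum of $N(U,v,w)$ are equal, and so each is zero.
\end{proof}

\subsection{From vanishing shear to the conformal Killing equation}

\begin{Proposition}\label{prop-killing}
Let $n\geq3$, and let $k$ be shear-free with $\lambda>0$. If \eqref{H} holds, then $\lambda^{-1/2}k$ is a conformal Killing field.
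\end{Proposition}

\begin{proof}
The field $\lambda^{-1/2}k$ is unchanged by positive rescalings of $k$, so we may assume \eqref{gauge}. As $\lambda$ is constant along $k$, we may also assume $\lambda=1$. Then $J^2=\id$, and we must show that $\beta=0$.

Let $X\in H\cap V'$ and $Y\in H\cap V$. By \eqref{Dmu} and \eqref{mixed},
\begin{equation}\label{key}
R(k,U,X,Y)=(D_YS)(U,X)-(D_XS)(U,Y).
\end{equation}
On $H$ we have $D_Xk^\flat=-g(X,\cdot)$ and $D_Yk^\flat=g(Y,\cdot)$. For $U\in H$, equations \eqref{key} and \eqref{RW} thus give
\begin{equation}\label{key2}
N(U,X,Y)=\beta(U)g(X,Y)+g(U,X)\big(\rho+\tfrac12\beta\big)(Y)-g(U,Y)\big(\rho-\tfrac12\beta\big)(X).
\end{equation}

First let $U\in H\cap V$. The left side vanishes by Lemma~\ref{lem-alg}. Since $m\geq2$, we can choose $X\perp U$ and $Y$ with $g(X,Y)=1$. Hence $\beta(U)=0$.

Next put $U=X$. The left side vanishes by \eqref{H}, so $\rho-\frac12\beta=\beta$ on $H\cap V'$. For $U\in H\cap V'$, equation \eqref{key2} becomes
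\[
N(U,X,Y)=\beta(U)g(X,Y)-g(U,Y)\beta(X).
\]
Its trace over $X,Y$ is $(m-1)\beta(U)$, and it vanishes by Lemma~\ref{lem-alg}. So $\beta$ vanishes on $k^\perp$, that is, $\beta=b\,k^\flat$ for a function $b$.

Finally put $U=\ell$ in \eqref{key}. No Schouten terms occur, and we get $N(\ell,X,Y)=2b\,g(X,Y)$. Taking the trace once more gives $b=0$.
\end{proof}

\subsection{The tractor involution}

\begin{Proposition}\label{prop-parallel}
Let $n\geq2$, and let $k$ be a nowhere-vanishing light-like conformal Killing field.
\begin{enumerate}\itemsep=0pt
\item[$(a)$] If $W(k,\cdot,k,\cdot)=0$, then $\bK^2=\lambda\id$.
\item[$(b)$] If $\lambda>0$ and \eqref{H} holds, then $\lambda$ is locally constant and $\cF$ is parallel.
\end{enumerate}
\end{Proposition}

\begin{proof}
We work in a Killing scale.

$(a)$ By \eqref{sachs}, $\mu^3=\lambda\mu+(\mu\rho)\otimes k$. As $\mu^3$ is skew, so is $(\mu\rho)\otimes k$, which forces $\mu\rho=0$. Applying \eqref{sachs} to $\rho$ now gives $\rho^a\rho_a=0$. With these identities, \eqref{Kact} yields $\bK^2=\lambda\id$.

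$(b)$ Since $\bK\bX=(0,-k,0)$, the tractor $\bX$ lies in neither $\cE$ nor $\cF$. By \eqref{Kact}, the rank $n$ bundles $\cE\cap\bX^\perp$ and $\cF\cap\bX^\perp$ project isomorphically onto $V'$ and $V$. We denote the lifts by a bar. The derivative of the involution $\lambda^{-1/2}\bK$ interchanges $\cE$ and $\cF$. So for $X\in V'$ and $v\in V$, equation \eqref{Phi} gives
\[
N(U,X,v)=h\big(\Phi(U)\bar v,\bar X\big)=-U\big(\sqrt\lambda\big)\,g(X,v).
\]
The trace of the left side vanishes by Lemma~\ref{lem-alg}. Hence $d\lambda=0$, the left side vanishes, and $\Phi$ interchanges $\cE$ and $\cF$.

By this and Lemma~\ref{lem-alg}, the skew form $N(\cdot,v,\cdot)$ has the hyperplane $V'+V$ in its kernel, so it is zero. Therefore $\Phi(U)\bar v\in\rr\bX\cap\cE=0$. The skew form $h(\Phi(U)\cdot,\cdot)$ on $\cF$ thus also has a hyperplane in its kernel, and is zero. So $\Phi(U)\cF\subseteq\cE\cap\cF=0$, and $\cF$ is parallel by \eqref{Phi}.
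\end{proof}

\section{Characterisation of the projective case}

\subsection{Reduced scales}

The choice of scale in the next proof is known, cf.\ \cite{Li} and \cite[Proposition~4.2]{H2}, and the coordinates are those used in \cite[Section~2]{H2}. We give the argument because no spinor is available here.

\begin{Proposition}\label{prop-reduced}
Let $k$ be a nowhere-vanishing conformal Killing field with $\bK^2=\id$ and $\cF$ parallel. Then $\bc$ locally contains a reduced Walker metric with Euler field $k$.
\end{Proposition}

\begin{proof}
The last slot of $\bK^2\bX=\bX$ shows that $k$ is light-like. In any scale, $\cF\cap\bX^\perp=\{(-\gamma(v),v,0)\colon v\in V\}$ for a section $\gamma$ of $V^*$. Differentiating along $w\in V$ by \eqref{trconn}, we find for sections $v$ of $V$ that
\[
D_wv\in V,\qquad w\big(\gamma(v)\big)-\gamma(D_wv)=-\Rho(w,v)-\gamma(v)\gamma(w).
\]
The right side is symmetric. So $V$ is integrable and $\gamma$ is closed along its leaves. After rescaling by $e^{2u}$ with $du|_V=-\gamma$, we have $\gamma=0$. Since $\cF$ is isotropic, it then equals $\{(0,v,\sigma)\colon v\in V\}$.

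Now \eqref{trconn} shows that $V$ is parallel and $\Rho(V,\cdot)=0$. From \eqref{Kact} and $\bK|_\cF=-\id$ we get $\varphi=-1$ and $\mu v=-v$. Hence $\cL_kg=2g$ and $D_vk=2v$ for $v\in V$.

Let $x^A$ be coordinates on the leaf space of $V$, and define $p_A$ by $k^\flat=2p_Adx^A$. The Hessian of $x^A$ is symmetric and $V$ is parallel, so $D_vdx^A=0$. Differentiating $k^\flat$ along $v$ therefore gives $v^\flat=v(p_A)dx^A$. It follows that $(x,p)$ are coordinates in which $g(\pa^A,\cdot)=dx^A$ and $k=2p_A\pa^A$. So $g$ has the form \eqref{walker}, the homogeneity of $\Theta$ being the equation $\cL_kg=2g$. It is reduced by Lemma~\ref{lem-walker}.
\end{proof}

\subsection{Zeros}

Near a zero of $k$ no curvature hypothesis is needed.

\begin{Proposition}\label{prop-zero}
Let $k$ be any conformal Killing field. Suppose that $k(y)=0$ and that $\bK^2=\id$ at the point $y$. Then near $y$ the class $\bc$ contains a Riemann extension whose Euler field is $k$ or $-k$.
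\end{Proposition}

\begin{proof}
At $y$ we have $\bK\bX=-\varphi\bX$. Changing the sign of $k$ if necessary, $\varphi(y)=-1$. Choose a $(-1)$-eigenvector $\mathbf s$ of $\bK_y$ with $h(\bX,\mathbf s)=1$. In a frame adapted to $\bX$ and $\mathbf s$, the isotropy $\bK_y$ of $k$ lies in the Levi factor of the conformal parabolic subalgebra. The lifted flow of $k$ commutes with the exponential map of the Cartan connection, see \cite[Section~2.3]{FM}. So $k$ is linear in the normal coordinates of this frame.

The linear part is $\id-\mu$, and $\mu$ is a skew involution at $y$. Hence there are coordinates $(x^A,q_A)$ centred at $y$ with $k=2q_A\,\pa/\pa q_A$. Choose $g\in\bc$ with $|\det g|=1$ in these coordinates. Then $\cL_kg=2g$. The $qq$-, $xq$- and $xx$-components of $g$ are thus homogeneous in $q$ of degrees $-1$, $0$ and $1$. Being smooth at $q=0$, they are respectively zero, independent of $q$, and linear in $q$. If the mixed part of $g$ is $2a_A^B(x)\,dx^Adq_B$, the substitution $p_A=a_A^Bq_B$ gives \eqref{walker} with $\Theta$ linear in $p$.
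\end{proof}

\subsection{Characterisation}

In the situations of Propositions~\ref{prop-killing} and~\ref{prop-parallel}$(b)$, condition \eqref{H} leads to a reduced Walker metric by Proposition~\ref{prop-reduced}. So the Weyl endomorphisms preserve $V$, and the following condition makes sense:
\begin{equation}
\tr\big(W(U,U')|_V\big)=0\qquad\text{for all }U,U'.\tag{T}\label{T}
\end{equation}

\begin{Theorem}\label{thm-main}
Let $(\wt M,\bc)$ be a conformal manifold of dimension $2n$, and let $k$ be a light-like vector field such that either
\begin{enumerate}\itemsep=0pt
\item[\rm(i)] $n\geq3$, and $k$ is nowhere-vanishing and shear-free, or
\item[\rm(ii)] $n\geq2$, and $k$ is a conformal Killing field, possibly with zeros.
\end{enumerate}
Suppose that $\lambda>0$, and that \eqref{W0} holds wherever $k\neq0$. Then:
\begin{enumerate}\itemsep=0pt
\item[$(a)$] near every point, $\bc$ contains the Riemann extension of a torsion-free connection, with Euler field $\pm\lambda^{-1/2}k$;
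\item[$(b)$] these connections are locally special if and only if \eqref{T} holds wherever $k\neq0$.
\end{enumerate}
Conversely, the Euler field of any Riemann extension satisfies {\rm(ii)}, $\lambda=1$ and \eqref{W0}, and is shear-free off the zero section.

In particular, $\bc$ is locally induced by a projective structure if and only if it locally admits a field $k$ as in {\rm(i)} or {\rm(ii)} satisfying $\lambda>0$, \eqref{W0} and \eqref{T}.
\end{Theorem}

\begin{proof}
Proposition~\ref{prop-killing} reduces case (i) to case (ii). In case (ii), the set where $k\neq0$ is dense, because $\lambda>0$. By Proposition~\ref{prop-parallel} and continuity, $d\lambda=0$ and $\bK^2=\lambda\id$ everywhere. We normalise $\lambda=1$.

Near a zero of $k$, claim $(a)$ is Proposition~\ref{prop-zero}. Near any other point, Propositions~\ref{prop-parallel} and~\ref{prop-reduced} give a reduced Walker metric. By Lemma~\ref{lem-walker}$(b)$, condition \eqref{W0} means $\pa^A\pa^B\Theta_{CD}=0$. So $\Theta_{AB}=p_C\pa^C\Theta_{AB}$ is linear in $p$, which proves $(a)$.

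By Lemma~\ref{lem-walker}$(c)$ and density, \eqref{T} is equivalent to $\tr(\bK\Omega)=0$ on all of $\wt M$. This equation does not depend on the sign of $k$. For each of the Riemann extensions in $(a)$ it means $d\alpha=0$, which proves $(b)$. The converse follows from Lemma~\ref{lem-walker}.
\end{proof}

\section{Arbitrary Lagrangean contact structures}

We now drop the curvature conditions and consider a nowhere-vanishing light-like conformal Killing field with $J^2=\id$. Every gauged Fefferman metric carries such a field.

\subsection{Reduction to a tractor involution}

\begin{Lemma}\label{lem-hat}
Let $k$ be a nowhere-vanishing light-like conformal Killing field with $J^2=\id$. Then $W_{dabc}k^dk^c=q\,k_ak_b$ for a density $q$ of weight $-2$. For the conformal class of
\begin{equation}\label{ghat}
\hat g=g-\tfrac{2n-1}{2n}\,q\,k^\flat k^\flat ,
\end{equation}
the field $k$ is again conformal Killing, has the same twist, and satisfies $\hat\bK^2=\id$.
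\end{Lemma}

\begin{proof}
In a Killing scale, Lemma~\ref{lem-twist} gives $W(k,\cdot,\cdot,k)=-2k^\flat(\rho+\ell^\flat)$, and \eqref{Dmu} gives $\Ric_{ab}k^b=-D^c\mu_{ca}$. Take dual bases $X_\alpha$ of $H\cap V'$ and $Y^\alpha$ of $H\cap V$. On $Y\in H\cap V$ the divergence of $\mu$ is
\[
(D_{X_\alpha}\mu)(Y^\alpha,Y)+(D_{Y^\alpha}\mu)(X_\alpha,Y)+(D_k\mu)(\ell,Y)+(D_\ell\mu)(k,Y).
\]
The first two terms vanish by \eqref{mixed} and $d\mu=0$. The third vanishes by \eqref{Dmu}. The fourth equals $-\mu(D_\ell k,Y)$, which is zero since $\ell\in\ker\mu$. The same argument applies to $H\cap V'$, so $\rho|_H=0$. As $\rho(k)=-1$, we obtain $\rho+\ell^\flat=-\frac q2k^\flat$ for a function $q$. It is constant along $k$, because $k$ is Killing.

Now replace $g$ by $g+u\,k^\flat k^\flat$, where $k(u)=0$. The field $k$ remains Killing, and $k^\flat$, $J$, $\mu^{ab}$ and the volume form are unchanged. Hence so are the vector $\Ric^a{}_bk^b$ and the function $\Ric(k,k)=-2m$, and the $1$-form $\Ric(k,\cdot)$ changes by $-2mu\,k^\flat$. Along $g+su\,k^\flat k^\flat$, the derivative of the scalar curvature in $s$ is
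\[
-u\Ric(k,k)+D^aD^b(uk_ak_b)=2mu .
\]
So $\rho$ changes by $-u\big(1+\frac1{2(2n-1)}\big)k^\flat$, while $\ell^\flat$ changes by $\frac u2k^\flat$. Thus $q$ changes by $\frac{2n}{2n-1}u$. For \eqref{ghat} we get $\hat q=0$, and Proposition~\ref{prop-parallel}$(a)$ applies.
\end{proof}

\subsection{The normalisation process}

When $\bK^2=\id$, put
\[
\Xi(U,U')=\tfrac12\tr\Big(\bK\big(\Omega(U,U')+\tfrac14[\Phi(U),\Phi(U')]\big)\Big),\qquad\|N\|^2=N_{abc}N^{abc}.
\]
Both $\Xi$ and the $1$-form $\|N\|^2k^\flat$ are conformally invariant.

\begin{Proposition}\label{prop-normal}
Let $k$ be a nowhere-vanishing conformal Killing field with $\bK^2=\id$. Then $\bc$ locally contains a gauged Fefferman metric with $k=\pa_t$ and
\begin{equation}\label{deta}
(n+1)\,d\eta=\tfrac1{32n}\,d\big(\|N\|^2k^\flat\big)-\Xi .
\end{equation}
\end{Proposition}

\begin{proof}
\emph{Step 1: a gauge on the leaf space.} Write $\nabla=\nabla'+\Psi$, where $\nabla'$ preserves $\cE$ and $\cF$ and $\Psi$ interchanges them. By \eqref{Phi}, $\Phi$ interchanges $\cE$ and $\cF$, and $\Psi=-\frac12\bK\Phi$. Hence $\Psi(k)=0$, and $\Psi$ annihilates both components of $\bX$. In particular, $W(k,\cdot,k,\cdot)=0$. If $\kappa$ is the curvature of $\nabla'$, then
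\begin{equation}\label{split}
\Omega=(\kappa+\Psi\wedge\Psi)+d^{\nabla'}\Psi .
\end{equation}
The bracket preserves $\cE$ and $\cF$, and the last term interchanges them. It follows that $i_k\kappa=0$ and $\tr(\kappa|_\cE)=\Xi$.

In a Killing scale, $\nabla'_k\bX=-\bK\bX$. We can therefore choose a frame $\be_i$ of $\cE$, with dual frame $\be^i$ of $\cF$, such that $\bX=\be_0+\be^\infty$ and $\nabla'_k\be_i=-\be_i$. Take a function $t$ with $k(t)=1$, and define $\omega$ by $\nabla'\be_j=(\omega^i_j-\delta^i_j\,dt)\be_i$. Then $\omega(k)=0$ and $i_kd\omega=0$. So $\omega$ is a $\mathfrak{gl}(n+1)$-valued form on the leaf space $M'$ of $k$, and its curvature is $\kappa$. The metric $g=h(\nabla\bX,\nabla\bX)$ is given by \eqref{gomega}.

In particular, $\theta,\theta^\alpha,\pi_\alpha$ are a coframe on $M'$. We lift $T,X_\alpha,Y^\alpha$ to the kernel of $\omega^0_0+\omega^\infty_\infty-2dt$. In $\bX^\perp/\bX$ the lifts correspond to $\be_\infty-\be^0$, $\be_\alpha$ and $-\be^\alpha$. Thus $X_\alpha\in V'$, $Y^\alpha\in V$ and $g(X_\alpha,Y^\beta)=-\delta_\alpha^\beta$.

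\emph{Step 2: curvature components.} Write $\Psi\be^j=\psi^{ij}\be_i$ and $\Psi\be_j=\psi_{ij}\be^i$. These matrices are skew, with $\psi^{i\infty}=\psi_{i0}=0$. From $\Phi=-2\bK\Psi$ we read off $N(\cdot,X_\alpha,Y^\beta)=0$ and
\begin{align*}
2\psi^{\alpha\beta}&=-N(\cdot,Y^\alpha,Y^\beta),& 2\psi^{0\alpha}&=N(\cdot,Y^\alpha,T),\\
2\psi_{\alpha\beta}&=N(\cdot,X_\alpha,X_\beta),& 2\psi_{\infty\alpha}&=N(\cdot,T,X_\alpha).
\end{align*}
The cyclic identity and \eqref{traces} now give
\begin{equation}\label{psi0}
\psi^{\alpha\beta}(X_\gamma)=\psi_{\alpha\beta}(Y^\gamma)=0,\qquad\psi^{0\alpha}(X_\alpha)=\psi_{\infty\alpha}(Y^\alpha)=0 .
\end{equation}
The arrays $a^{\alpha\beta\gamma}=\psi^{\alpha\beta}(Y^\gamma)$ and $b_{\alpha\beta\gamma}=\psi_{\alpha\beta}(X_\gamma)$ have vanishing cyclic sums, and
\[
I:=a^{\alpha\beta\gamma}b_{\alpha\beta\gamma}=\tfrac18\|N\|^2 .
\]

Since $\Omega\bX=\Psi\bX=0$, equation \eqref{split} gives $\kappa\bX=-\Psi\wedge\nabla'\bX$. In components, $\kappa^\infty_0=0$ and
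\begin{align*}
\kappa^\alpha_0&=\psi^{\alpha\beta}\wedge\pi_\beta+\psi^{\alpha0}\wedge\theta,&\kappa^0_0&=\psi^{0\beta}\wedge\pi_\beta,\\
\kappa^\infty_\alpha&=\psi_{\alpha\beta}\wedge\theta^\beta+\psi_{\alpha\infty}\wedge\theta,&\kappa^\infty_\infty&=\psi_{\infty\beta}\wedge\theta^\beta .
\end{align*}
So $\kappa$ has positive homogeneity, and its only components of homogeneity one are
\begin{equation}\label{tors}
\kappa^\gamma_0(Y^\alpha,Y^\beta)=a^{\alpha\beta\gamma},\qquad\kappa^\infty_\gamma(X_\alpha,X_\beta)=b_{\alpha\beta\gamma}.
\end{equation}
Moreover, by \eqref{psi0},
\begin{equation}\label{four}
\kappa^0_0(X_\alpha,Y^\alpha)=\kappa^\infty_\infty(X_\alpha,Y^\alpha)=\kappa^\alpha_0(X_\alpha,T)=\kappa^\infty_\alpha(Y^\alpha,T)=0 .
\end{equation}

To find the remaining trace, put
\[
w=W(X_\alpha,Y^\alpha,X_\beta,Y^\beta),\quad w'=W(X_\alpha,X_\beta,Y^\alpha,Y^\beta),\quad w''=W(Y^\alpha,X_\beta,X_\alpha,Y^\beta).
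\]
The Bianchi identity gives $w+w''=w'$. Trace-freeness and the vanishing of \eqref{traces} give $w'+w''=0$. Hence $w=2w'$. By \eqref{split} and \eqref{psi0},
\begin{gather*}
w=\big(\kappa^\beta_\beta+\psi^{\beta\gamma}\wedge\psi_{\gamma\beta}\big)(X_\alpha,Y^\alpha)=\kappa^\beta_\beta(X_\alpha,Y^\alpha)+I,\\
w'=\big(d^{\nabla'}\Psi\big)^{\alpha\beta}(X_\alpha,X_\beta)=-\psi^{\alpha\beta}([X_\alpha,X_\beta])=I .
\end{gather*}
The last equality uses $\theta([X_\alpha,X_\beta])=0$ and $\pi_\gamma([X_\alpha,X_\beta])=-b_{\alpha\beta\gamma}$, which follow from $\kappa^\infty_0=0$ and \eqref{tors}. Together with \eqref{four} this gives
\begin{equation}\label{Xitrace}
\Xi(X_\alpha,Y^\alpha)=\kappa^\beta_\beta(X_\alpha,Y^\alpha)=I .
\end{equation}

\emph{Step 3: comparison with the normal connection.} Write $\omega=\omega^\circ+\xi\id$ with $\omega^\circ$ trace-free. Then $(n+1)d\xi=\Xi$, and $\omega^\circ$ is a gauge of a regular parabolic geometry with curvature $\kappa^\circ=\kappa-d\xi\id$. In terms of the matrix units $E_{ij}$, the Kostant co-differential is, up to a constant factor,
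\[
\pa^*\kappa^\circ(U)=[E_{0\infty},\kappa^\circ(T,U)]+[E_{0\alpha},\kappa^\circ(X_\alpha,U)]+[E_{\alpha\infty},\kappa^\circ(Y^\alpha,U)]+\theta(U)\,\kappa^\circ(X_\alpha,Y^\alpha).
\]
It annihilates the components \eqref{tors}, so $\pa^*\kappa^\circ$ has homogeneity at least two. By \cite[Theorem~3.1.13]{CS}, there is then a normal gauge $\omega^{\rm nor}=\omega^\circ-\phi$ with $\phi$ of homogeneity at least two. This means that $\phi$ is trace-free and block upper triangular, and that its diagonal blocks are multiples of $\theta$.

The sum of the $(0,0)$- and $(\infty,\infty)$-entries of $\pa^*\kappa^\circ(T)$ is
\[
\big(\kappa^{\circ0}_0+\kappa^{\circ\infty}_\infty\big)(X_\alpha,Y^\alpha)+\kappa^{\circ\alpha}_0(X_\alpha,T)-\kappa^{\circ\infty}_\alpha(Y^\alpha,T).
\]
By \eqref{four} and \eqref{Xitrace} it equals $-\frac{2I}{n+1}$. The same expression vanishes for the curvature of $\omega^{\rm nor}$. Put $u=\phi^0_0(T)$, $v=\phi^\infty_\infty(T)$, $r=\phi^0_\alpha(Y^\alpha)$ and $r'=\phi^\alpha_\infty(X_\alpha)$. The two curvatures differ by $d\phi+\omega^{\rm nor}\wedge\phi+\phi\wedge\omega^{\rm nor}+\phi\wedge\phi$. Its contribution to the four terms is
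\[
(mu-r)+(mv-r')+(mu+u+v+r')+(mv+u+v+r)=2n(u+v).
\]
Thus $u+v=-\frac I{n(n+1)}$. By \eqref{gomega},
\[
g=g_{\omega^{\rm nor}}-2\theta\big(2\xi+(u+v)\theta\big)=g_{\omega^{\rm nor}}+2k^\flat\eta,\qquad\eta=-\xi+\frac{I\,\theta}{2n(n+1)} .
\]
Since $I\theta=\frac1{16}\|N\|^2k^\flat$, this proves \eqref{deta}.
\end{proof}

\subsection{Characterisation}

Let $k$ be as in Lemma~\ref{lem-hat}, and let a hat refer to the metric \eqref{ghat}. We define the conformally invariant $2$-form
\begin{equation}\label{B}
\mathcal B=-\frac{\hat\Xi}{n+1}+d\left(\left(\frac{\|\hat N\|^2}{32n(n+1)}+\frac{2n-1}{4n}\,q\right)k^\flat\right).
\end{equation}

\begin{Theorem}\label{thm-LC}
Let $n\geq2$. Consider pairs $(\bc,k)$, where $k$ is a nowhere-vanishing light-like conformal Killing field with $J^2=\id$. Locally and up to isomorphism, these pairs correspond bijectively to Lagrangean contact structures endowed with a closed $2$-form. The Lagrangean contact structure is $(V'/k,V/k)$ on the leaf space of $k$, and the $2$-form is $\mathcal B$.

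In particular, $\bc$ is locally induced by a Lagrangean contact structure via the Fefferman-type construction if and only if it locally admits such a field $k$ with $\mathcal B=0$.
\end{Theorem}

\begin{proof}
By Lemma~\ref{lem-hat} and Proposition~\ref{prop-normal}, $\hat g$ is conformal to a gauged Fefferman metric, with a $1$-form $\hat\eta$ given by \eqref{deta}. By \eqref{ghat}, $g$ is then conformal to the gauged Fefferman metric with $\eta=\hat\eta+\frac{2n-1}{4n}q\,k^\flat$, and $d\eta=\mathcal B$. Conversely, a Lagrangean contact structure and a closed $2$-form $d\eta$ give a gauged Fefferman metric, for which $k=\pa_t$ has $J^2=\id$. The twist recovers $e'$ and $f'$. By the end of Section~\ref{sec-feff}, the pair $(\bc,k)$ then determines $d\eta$ and is determined by it.
\end{proof}

\begin{Remark}
Evaluating $\mathcal B=0$ on $(X_\alpha,Y^\alpha)$ and using \eqref{Xitrace} shows that
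\[
q=\frac{\|\hat N\|^2}{8(n-1)(2n-1)}
\]
on every Fefferman space. So the condition $\bK^2=\id$ does not extend to general Lagrangean contact structures. It holds exactly when the full contraction of the two torsions \eqref{tors} vanishes.
\end{Remark}

\subsection{Half-integrable structures}

\begin{Theorem}\label{thm-half}
For a conformal structure $\bc$ of dimension $2n\geq4$, the following are locally equivalent:
\begin{enumerate}\itemsep=0pt
\item[\rm(i)] $\bc$ is induced by a half-integrable Lagrangean contact structure;
\item[\rm(ii)] for a suitable orientation and spin structure, conditions {\rm(a)--(c)} of the Introduction hold;
\item[\rm(iii)] there is a nowhere-vanishing light-like conformal Killing field satisfying $\lambda>0$, \eqref{H} and \eqref{T};
\item[\rm(iv)] $\bc$ contains a reduced Walker metric, on a region where $p\neq0$, with $d\alpha=0$.
\end{enumerate}
For $n\geq3$, `conformal Killing' may be replaced by `shear-free' in {\rm(iii)}.
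\end{Theorem}

\begin{proof}
Propositions~\ref{prop-parallel} and~\ref{prop-reduced} and Lemma~\ref{lem-walker} show that (iii) implies (iv). The converse follows from Lemma~\ref{lem-walker}, since $p_A\pa^A\pa^B\Theta_{CD}=0$ by homogeneity. The last sentence of the theorem is Proposition~\ref{prop-killing}.

The square of the line of pure tractor spinors annihilated by $\cF$ is $\det\cF$. So this line is locally spanned by a parallel section if and only if $\cF$ is parallel and $\tr(\Omega|_\cF)=0$. Such a section projects to a pure twistor spinor with kernel $V$, and its chirality is fixed by the orientation. Hence (ii) and (iv) are equivalent, by Proposition~\ref{prop-reduced} and Lemma~\ref{lem-walker}.

Assume (iv). Then $q=0$ and $\Phi\cF=0$. So $[\Phi(U),\Phi(U')]=0$ and $a^{\alpha\beta\gamma}=0$, whence $\|N\|^2=0$ and $\Xi=-d\alpha$. Thus $\mathcal B=\frac1{n+1}d\alpha=0$. Since $V$ is integrable, Theorem~\ref{thm-LC} gives (i).

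Finally, let a half-integrable structure be given, and let $M$ be the leaf space of $f'$. The contact form identifies $M'$ locally with an open subset of the projectivised cotangent bundle of $M$, with $f'$ vertical. The preimage of $e'$ in $T^*M$ is spanned by $k=2p_A\pa^A$ and the vectors
\[
U^A\big(\pa_A-\tfrac12\Theta_{AB}\pa^B\big),\qquad U^Ap_A=0 .
\]
Here $\Theta$ is homogeneous of degree one, and it can be taken symmetric because $e'$ is Legendrian. We may add $p_A\zeta_B+p_B\zeta_A$ to $\Theta_{AB}$, for any $\zeta$ of degree zero, without changing $e'$. This adds $(n+1)\zeta_B+p_B\pa^A\zeta_A$ to $\beta_B:=\pa^A\Theta_{AB}$. The choice
\[
\zeta_B=-\tfrac1{n+1}\big(\beta_B-\tfrac1{2n}\,p_B\,\pa^A\beta_A\big)
\]
has $\pa^A\zeta_A=-\frac1{2n}\pa^A\beta_A$, and therefore achieves $\alpha=0$.

For the resulting metric \eqref{walker}, $e'\subseteq k^\perp/k$ is maximally isotropic for both $g$ and $dk^\flat$. So it is $J$-invariant. It is complementary to $V/k$, and hence equals $V'/k$. As shown above, $\mathcal B=0$. By Theorem~\ref{thm-LC}, this metric represents the Fefferman class of the given structure. So (i) implies (iv).
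\end{proof}

\section{Sharpness and dependence on the congruence}\label{sec-sharp}

The curvature conditions on $(\bc,k)$ in Theorem~\ref{thm-main} are both needed. The Riemann extension of a non-special connection satisfies \eqref{W0} but not \eqref{T}. A half-integrable structure that does not come from a projective structure satisfies \eqref{H} and \eqref{T} but not \eqref{W0}.

\subsection{The exceptional case: dimension $n=2$}

If $n=2$ and $\bc$ is induced by a projective structure, then vertical vectors insert trivially into $W$, see \cite[Section~3.7]{H1}. Where $W\neq0$, the vertical distribution is therefore $\ker W$. The geodesics of the projective structure are the projections of light-like geodesics. So on this set $\bc$ determines the projective structure.

\begin{Proposition}
For $n=2$ there is a conformal structure that is nowhere locally induced by a projective structure, although it admits a shear-free field satisfying $\lambda>0$, \eqref{W0} and \eqref{T}.
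\end{Proposition}

\begin{proof}
The metric $g=2dx^1dp_1+2dx^2dp_2+(x^2)^2(dx^1)^2$ is Ricci-flat, and its curvature is a non-zero multiple of $(dx^1\wedge dx^2)^{\otimes2}$. So $\ker W$ is the vertical distribution $V_0$. The geodesics of $g$ project to straight lines in the $x$-plane. An inducing projective structure would thus be flat, which contradicts $W\neq0$.

We construct the congruence as in the Kerr theorem. Near $x=0$, $p=(0,1)$, define a function $z$, vanishing at that point, by
\[
p_1+zp_2+\tfrac12\int_0^{x^1}\big(x^2-z(x^1-s)\big)^2ds=0 .
\]
The vector fields $k=z\pa^1-\pa^2$ and $L=\pa_1+z\pa_2-\frac12(x^2)^2\pa^1$ span an isotropic plane. For fixed $z$ they annihilate the left side of this equation. Hence $k(z)=L(z)=0$ and $[k,L]=0$. The flow of $k$ thus preserves both isotropic planes containing $k$, so $k$ is shear-free. Moreover, $dk^\flat(\pa^1,L)=\pa^1z\neq0$. So $\lambda>0$, and $V=V_0$ after a possible change of the sign of $k$. Conditions \eqref{W0} and \eqref{T} hold because $V=\ker W$.
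\end{proof}

\subsection{Higher dimensions}

For $n\geq3$, different congruences in one conformal structure can lead to different projective structures.

\begin{Proposition}
For every $n\geq3$ there are two special connections on $\rr^n$ whose Riemann extensions are isometric, but which are nowhere locally projectively equivalent.
\end{Proposition}

\begin{proof}
Use coordinates $(x^0,y^1,\dots,y^m)$, and write $x=x^0$. For a trace-free $m\times m$ matrix function $A(x)$, let $D^A$ have $\Gamma^i_{00}=-A^i_j(x)y^j$ as its only non-zero Christoffel symbols. This connection is special and Ricci-flat. Its Riemann extension is
\[
2\,dx\,dp_0+2\,dy^idp_i+2\,p_iA^i_j(x)y^j\,dx^2 .
\]
Interchanging $y^i$ and $p_i$ turns this into the Riemann extension for the transpose $A^t$. We take
\[
A=\begin{pmatrix}e^x&1-e^{2x}\\1&-e^x\end{pmatrix}\oplus0,\qquad\text{so that }\tr A^2=2 .
\]

Suppose that $F$ is a local projective equivalence from $D^A$ to $D^{A^t}$. Both connections are Ricci-flat, so $F$ preserves their curvature tensors, which are the projective Weyl tensors. The map $U\mapsto R(U,Z)Z$ takes values in $\ker dx$ and acts there as $-dx(Z)^2A$. Its square has trace $2\,dx(Z)^4$, and the same holds for $A^t$. Hence $F^*dx=\pm dx$.

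A non-trivial projective change cannot keep the $1$-form $dx$ parallel, so $F$ is affine. It therefore maps the parallel fields $\pa/\pa y^i$ to constant linear combinations of them. Comparing curvatures, $A^t(\pm x+c)=CA(x)C^{-1}$ on an interval, with $c$ and $C$ constant.

The function $\big(\tr A'^2\big)'\cdot\tr\big(A[A',A'']\big)$ is invariant under conjugation by constant matrices and transforms as a scalar under $x\mapsto\pm x+c$. It changes sign under transposition. For our $A$ it equals $-16e^{5x}$, so it is everywhere negative for $A$ and everywhere positive for $A^t$. This is a contradiction.
\end{proof}

\end{document}
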